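\documentclass[12pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\bigskip

\begin{center}
{\large TWO DIMENSIONAL REDUCTIONS OF THE QUADRILATERAL LATTICE\\[1mm]
AND THEIR SPECTRAL CURVES}
\end{center}

\bigskip

\section{Introduction}
A constraint on a lattice can be called integrable for a geometric reason,
because it propagates, or for an analytic one, because it has a linear problem
with a spectral parameter. We prove that for two dimensional reductions of the
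quadrilateral lattice the first property implies the second, and we construct
the curve on which the spectral parameter lives.

\subsection{Discrete geometry and integrable reductions}
Lattices with planar elementary quadrilaterals exist in any number of
directions and are governed by the discrete Darboux system (Doliwa and Santini
1997). In their survey, which is our starting point, Doliwa and Santini (2005)
call a reduction of such a lattice integrable if it is compatible with the
construction of the last vertex of a cube from the preceding ones. They apply
this criterion to discrete surfaces by treating transformations as further
lattice directions. They also show how a Riemann surface and its
Baker--Akhiezer functions produce quadrilateral lattices, a method due to
Akhmetshin, Krichever and Volvovski (1999).

The survey thus goes from spectral data to lattices, and it treats reductions
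one at a time. Later work has added many examples and has organized them
(Bobenko and Suris 2008; Affolter, George, Glick and Ramassamy 2026). It
remains to ask whether the geometric criterion by itself forces spectral data
to exist.

\subsection{From consistency to the spectral curve}
Partial answers are known when the form of the equations is prescribed. Nijhoff
(2002) and Bobenko and Suris (2002) derived Lax pairs from consistency for
equations which are fractional-linear in the fields. Suris and Veselov (2003)
did the same for Yang--Baxter maps given by the action of a matrix group. The
classifications of Adler, Bobenko and Suris (2003) and of Petrera and Suris
(2017) concern scalar fields and a fixed ansatz. The converses of Fay's
trisecant identity (Gunning 1982, Krichever 2010) recover a curve, but they
start from a theta function.

The question has a counterpart in linear algebra, because one step in the
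lattice is a Schur complement. Matrices of small displacement rank (Kailath,
Kung and Morf 1979), in particular Cauchy-like matrices (Gohberg, Kailath and
Olshevsky 1995), form families with $O(N)$ parameters which are closed under
this operation. Lev-Ari and Kailath (1986) studied which denominators are
admissible for a kernel assumed to be a finite rank numerator over a fixed
denominator.

We prescribe neither the form of the constraints, nor the number of fields, nor
a symmetry group of the ambient space. We consider any irreducible algebraic
reduction which treats all directions alike. If, for a single $N$, its
$N$-cubes have fewer than $N(N+1)/2$ parameters, then we show that it is
Cauchy-like of bounded rank (Theorem~\ref{th:Cauchy}). Consequently it has a
Lax representation with a spectral parameter. Apart from a degenerate case, its
rotation coefficients are values of vector Baker--Akhiezer functions on an
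algebraic curve, in one of three ways (Theorem~\ref{th:curve}). We are not
aware of an earlier result of this kind.

Section~\ref{sec:red} contains the definitions and the theorems, and
Section~\ref{sec:proof} their proofs. In Section~\ref{sec:ex} we derive the
linear problem and show that all three types occur. The isothermic lattice
belongs to the third.

\section{Reductions of the quadrilateral lattice}
\label{sec:red}
\subsection{The matrix form of the Darboux system}
Let $\bx:\mathbb{Z}^N\to\CC^m$ be a quadrilateral lattice and let $T_i$ be the
shift in the $i$th direction. Denote by $\bX_i$, $H_i$, $Q_{ij}$ and
$\rho_i=T_i\tau/\tau$ its normalized tangent vectors, Lam\'e coefficients,
rotation coefficients and potentials, as in Doliwa and Santini (2005). In the
variables
\[
M_{ii}=\rho_i,\qquad M_{ij}=-\rho_jT_jQ_{ij}\quad(i\ne j),\qquad
h_j=-\rho_jT_jH_j,
\]
the equations of the lattice read, for $i,j\ne k$,
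\begin{gather}
T_k\bx=\bx-\frac{h_k\bX_k}{M_{kk}},\qquad
T_k\bX_i=\bX_i-\frac{M_{ik}\bX_k}{M_{kk}},\qquad
T_kh_j=h_j-\frac{h_kM_{kj}}{M_{kk}},\label{eq:lin}\\
T_kM_{ij}=M_{ij}-\frac{M_{ik}M_{kj}}{M_{kk}}.\label{eq:Schur}
\end{gather}
This is the $M$-system of Bobenko and Schief (2015). We write $M_{IK}$ for the
submatrix with rows $I$ and columns $K$, and $M_I=M_{II}$. Shifting once in
each direction of a set $K$ disjoint from $I$ gives
\begin{equation}\label{eq:quot}
T_KM_I=M_I-M_{IK}M_K^{-1}M_{KI},\qquad T_K\tau=\tau\det M_K .
\end{equation}
The rotation coefficients on a nonsingular elementary $N$-cube are therefore
described by a point of the variety $\mathcal{M}_N$ of complex $N\times N$
matrices with all principal minors different from zero. Multiplying rows and
columns by nonzero constants only changes the normalization of $\bX_i$ and
$\rho_i$.

\subsection{The geometric integrability scheme}
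A \emph{reduction} $V$ is a sequence of nonempty irreducible closed
subvarieties $V_N\subset\mathcal{M}_N$, $N\ge1$, such that:
\begin{itemize}
\item[(R1)] $V_N$ is invariant under rescaling of rows and columns, and under
simultaneous permutations of rows and columns;
\item[(R2)] deleting the $k$th row and column maps $V_{N+1}$ onto a dense
subset of $V_N$;
\item[(R3)] the map $T_k$ of \eqref{eq:Schur} sends $V_{N+1}$ into $V_N$.
\end{itemize}
Condition (R1) puts lattice directions and transformation directions on the
same footing. By (R2) a general admissible cube has an admissible
transformation, and by (R3) the transformed cube is again admissible. We call
$V$ \emph{stable} if the image in (R3) is dense too. The word ``general''
always means ``outside a proper closed subset''.

Constraints which involve the points $\bx$, or parameters attached to the
directions, are included. Suppose that their admissible cubes, with the
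parameters allowed to vary, form irreducible families which are symmetric in
the directions and have properties (R2) and (R3). Then the closures of the sets
of their matrices form a reduction. A cube with non-collinear faces determines
its matrix up to rescaling, so this step adds at most $2N$ to the dimension.

We call $V$ \emph{two dimensional} if
\begin{equation}\label{eq:2D}
\dim V_{N_0}<\tfrac12N_0(N_0+1)\qquad\text{for some }N_0 .
\end{equation}
This holds whenever an admissible cube is determined, up to finitely many
choices, by a bounded amount of data at one vertex and on each edge through it.
That is the situation of a discrete surface built from two discrete curves,
together with its transformations.

\subsection{The structure of two dimensional reductions}
We say that $M$ is \emph{Cauchy-like of rank $r$} if there are numbers
$p_i,q_i$, row vectors $u_i\in\CC^r$ and column vectors $v_i\in\CC^r$ such that
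\begin{equation}\label{eq:Cauchy}
(p_i-q_j)M_{ij}=u_iv_j\quad\text{for all }i,j,\qquad
p_i\ne q_j\quad\text{for }i\ne j .
\end{equation}

\begin{theorem}\label{th:Cauchy}
For a reduction $V$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $V$ is two dimensional;
\item[(b)] there are integers $a,b$ such that $\dim V_N=bN+a$ for all large
$N$;
\item[(c)] there is an $r$ such that, for every $N$, the general matrix of
$V_N$ is Cauchy-like of rank $r$.
\end{itemize}
\end{theorem}

We call $V$ \emph{degenerate} if its general matrices are sums of a diagonal
matrix and a matrix of rank bounded independently of $N$.

\begin{theorem}\label{th:curve}
Let $V$ be a two dimensional reduction which is not degenerate. For every $N$
and general $M\in V_N$ there exist
\begin{itemize}
\item a smooth projective curve $C$ and an effective divisor $D$ on it,
\item points $P_i,c_i\in C$ outside $D$, with $P_i\ne c_j$ for $i\ne j$,
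\item row vectors $\xi_i\in\CC^\ell$,
\item meromorphic columns $\psi_j:C\to\CC^\ell$, each with a simple pole at
$c_j$ and its other poles bounded by $D$,
\end{itemize}
such that
\begin{equation}\label{eq:BA}
M_{ij}=\xi_i\,\psi_j(P_i),\qquad i\ne j .
\end{equation}
The genus of $C$, the degree of $D$ and $\ell$ do not depend on $N$. One of the
following holds, the same for all $i$ and $N$:
\begin{itemize}
\item[(I)] $P_i\ne c_i$, and \eqref{eq:BA} holds also for $i=j$;
\item[(II)] $P_i=c_i$, and $\xi_i\res_{c_i}\psi_i=0$;
\item[(III)] $P_i=c_i$, and there is a symmetric matrix $B$ of meromorphic
functions on $C$, independent of $i$, such that $\xi_iB(P_i)\xi_i^T=0$ and
$\res_{c_i}\psi_i$ is a nonzero multiple of $B(P_i)\xi_i^T$.
\end{itemize}
\end{theorem}

For a stable reduction the proof gives the three types a geometric meaning,
which makes them mutually exclusive. Keep a large cube fixed and let an
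additional direction vary. Its row of $M$ sweeps out a projective variety,
which we call the \emph{row variety}. In types (I) and (II) this variety is a
scroll, that is, a family of linear spaces parametrized by $C$. In type (III)
it is a family of quadrics parametrized by $C$.

\section{The construction of the spectral curve}
\label{sec:proof}
Deleting a direction and shifting along it are two linear projections of the
row variety. A comparison of the two shows that the degree of this variety
grows only linearly with $N$. This forces the poles of the rotation
coefficients to move in a pencil, whose base is the spectral curve.

Throughout the section $V$ is a two dimensional reduction and $d(N)=\dim V_N$.
Besides generalities on fields of definition we use three classical facts,
valid over any algebraically closed field of characteristic zero.
\begin{itemize}
\item[(F1)] If the projection from a point $o$ maps a projective variety
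$\Gamma$ with finite degree $\gamma$ onto $\Gamma'$, then
$\deg\Gamma=\gamma\deg\Gamma'+\mult_o\Gamma$. Here $\mult_o\Gamma$ is the
degree of the projectivized tangent cone, and is zero if $o\notin\Gamma$
(Mumford 1976, \S5A; Fulton 1998, \S4.3).
\item[(F2)] If an irreducible variety has codimension at least $2$ in its
linear span, then the line through two general points of it meets it nowhere
else. This is the trisecant lemma, a consequence of the general position
theorem (Arbarello, Cornalba, Griffiths and Harris 1985, Chapter III).
\item[(F3)] The degree of an irreducible variety exceeds its codimension in its
linear span.
\end{itemize}

\subsection{The generic cube}
By (R2) the function fields of the $V_N$ form an increasing chain. Their union
$\mathbb{K}$ is generated by elements $M_{ij}$, $i,j\in\NN$, such that each
finite principal submatrix $M_I$ is a generic point of $V_{|I|}$. By (R1),
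permutations of $\NN$ with finite support act on $\mathbb{K}$. Let $\Omega$ be
an algebraic closure of $\mathbb{K}$, and let $F_I$ be the algebraic closure of
$\CC(M_I)$ in $\Omega$. We abbreviate $S\cup\{i\}$ to $Si$.

From now on varieties are taken over $\Omega$. The \emph{locus} of a point over
a subfield is the smallest closed set defined over that subfield which contains
the point. Independence of fields means algebraic independence.

\begin{lemma}\label{lem:sym}
Let $S$ be finite. Every bijection between finite subsets of $\NN\setminus S$
extends to a permutation of $\NN$ fixing $S$, whose action on $\mathbb{K}$
extends to an automorphism of $\Omega$ fixing $F_S$ pointwise.
\end{lemma}
\begin{proof}
The bijection extends to an element of the alternating group of
$\NN\setminus S$. This group fixes $\CC(M_S)$, so it has finite orbits on
$F_S\cap\mathbb{K}$. It is infinite and simple, so it fixes
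$F_S\cap\mathbb{K}$ pointwise. The fields $\mathbb{K}$ and $F_S$ are linearly
disjoint over their intersection, which is algebraically closed in
$\mathbb{K}$. Hence each element of the group extends to $\mathbb{K}F_S$ by the
identity on $F_S$, and then to $\Omega$.
\end{proof}

The next lemma is an algebraic version of a familiar idea from the theory of
exchangeable arrays (Aldous 1981): conditioning on enough indices makes the
others independent.

\begin{lemma}\label{lem:ind}
There are integers $s$, $b\ge0$ and $a\ge-bN_0$ such that $d(N)=bN+a$ for
$N\ge s$. If $S\subset J$ are finite, $|S|\ge s$ and $i\notin J$, then $F_{Si}$
and $F_J$ are independent over $F_S$. In particular $F_{Si}\cap F_J=F_S$.
\end{lemma}
\begin{proof}
By (R1) the diagonal entries are algebraically independent. In a generic matrix
of $V_{N_0}$ adjoin to them the pairs $(M_{ij},M_{ji})$ one after another. By
\eqref{eq:2D} some pair is algebraic over the entries adjoined before it, and
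hence over all the other entries. By symmetry, $M_{ij}$ and $M_{ji}$ are
algebraic over $F_{Si}F_{Sj}$ whenever $|S|=N\ge N_0-2$ and $i,j\notin S$. For
such $N$ we obtain
\[
d(N+2)-d(N+1)\le d(N+1)-d(N),
\]
with equality exactly when $F_{Si}$ and $F_{Sj}$ are independent over $F_S$.
The increments are nonnegative integers, so they decrease to a value $b$ which
is reached at some $N=s$. This also gives $d(N)\ge b(N-N_0)$, whence
$a\ge-bN_0$. The statement about $J$ follows by adding the elements of
$J\setminus S$ one at a time.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $V^{(t)}_N$ be the closure in $\mathcal{M}_N$ of $T_K(V_{N+t})$, where
$|K|=t$. For some $t$ the sequence $V^{(t)}$ is a stable two dimensional
reduction.
\end{lemma}
\begin{proof}
Shifts commute with each other and with the deletion of other indices. Hence
each $V^{(t)}$ is a reduction, the set $T_k(V^{(t)}_{N+1})$ is dense in
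$V^{(t+1)}_N$, and $V^{(t+1)}_N\subset V^{(t)}_N\subset V_N$. All these
reductions satisfy \eqref{eq:2D} with the same $N_0$. Their pairs $(b,a)$ do
not increase in the lexicographic order and satisfy $b\ge0$, $a\ge-bN_0$, so
they are eventually constant. For such $t$ irreducibility gives
$V^{(t+1)}_N=V^{(t)}_N$ for large $N$, and (R2) then gives it for all $N$.
\end{proof}

We assume that $V$ is stable until Section~\ref{sec:end}.

\subsection{The row variety}
\label{sec:row}
Suppose first that, for some finite $J$ and some $i\notin J$, the entries
$M_{ij}$, $j\in J$, are linearly dependent over $F_J$. By Lemma~\ref{lem:sym}
the same relation holds for every $i\notin J$. So one minor of order $|J|$ with
disjoint sets of rows and columns vanishes, and by symmetry all of them do. Let
$M_{IK}$, with $I\cap K=\emptyset$, be an invertible submatrix of maximal
order, possibly empty. Bordering it gives
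\[
M_{ij}=M_{iK}M_{IK}^{-1}M_{Ij}\qquad\text{for distinct }i,j\notin I\cup K,
\]
so $V$ is degenerate. We exclude this case until Section~\ref{sec:end}. In
particular no $M_{ij}$ vanishes.

For $i\notin J$ let $y_i^J=[M_{ij}]_{j\in J}$, a point of the projective space
$\PP^J$ with homogeneous coordinates $t_j$, $j\in J$. The \emph{row variety}
$R_J$ is the locus of $y^J_i$ over $F_J$. It is irreducible, it spans $\PP^J$,
and by Lemma~\ref{lem:sym} it does not depend on $i$. Its dimension and its
degree $\delta(N)$ depend only on $N=|J|$.

Let $|J|\ge s$ and $k\notin J$. By Lemma~\ref{lem:ind}, for $i\notin Jk$ the
point $y_i^J$ remains generic on $R_J$ over $F_{Jk}$. This has two
consequences. Forgetting $t_k$ maps $R_{Jk}$ dominantly to $R_J$, and
$(y_i^J,y_k^J)$ is a generic point of $R_J\times R_J$ over $F_J$. Since
$\dim R_J\le b$, we may increase $s$ so that $\dim R_J$ has the same value
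$n\ge1$ for all $|J|\ge s$, and $s\ge n+3$.

The space $\PP^{Jk}$ contains two distinguished points. One is the coordinate
vertex $o_k$. The other is the $k$th row with its diagonal entry,
$\hat o_k=[M_{kj}]_{j\in Jk}$.

\begin{lemma}\label{lem:proj}
There is a constant $\nu$ such that, for all large $|J|$, the projection
$R_{Jk}\dashrightarrow R_J$ from $o_k$ is birational and
\begin{equation}\label{eq:mu}
\mu_J:=\mult_{o_k}R_{Jk}=\mult_{\hat o_k}R_{Jk}\le\nu .
\end{equation}
\end{lemma}
\begin{proof}
Put $\Gamma=R_{Jk}$ and $N=|J|\ge s$. The projection from $\hat o_k$ onto the
hyperplane $t_k=0$ sends the generic point $y_i^{Jk}$ of $\Gamma$ to
$[T_kM_{ij}]_{j\in J}$. By stability $T_kM_{Ji}$ is a generic point of
$V_{N+1}$. So the image of $\Gamma$ lies in the row variety $R'$ of the matrix
$T_kM_J$, which has dimension $n$ and degree $\delta(N)$.

The projection from $o_k$ maps the line through $y_i^{Jk}$ and $\hat o_k$
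isomorphically onto the line through $y_i^J$ and $y_k^J$. By (F2) the latter
line has no third point on $R_J$. So the former has no third point on $\Gamma$.
The projection from $\hat o_k$ is therefore generically injective on $\Gamma$,
and maps it birationally onto $R'$. If $\gamma_N$ is the degree of the
projection from $o_k$, then (F1) gives
\begin{equation}\label{eq:deg}
\gamma_N\,\delta(N)+\mult_{o_k}\Gamma=\delta(N+1)
=\delta(N)+\mult_{\hat o_k}\Gamma .
\end{equation}

We now bound the last term. Choose $S\subset J$ with $|S|=s$, say with
$1\in S$, and work in the chart $t_1=1$. The map $R_J\dashrightarrow R_S$ is
dominant, generically finite and defined over $F_J$. So it is \'etale on a
smooth neighbourhood $U$ of the generic point $y_k^J$. The inverse image of
$R_{Sk}$ under the \'etale map $U\times\mathbb{A}^1\to R_S\times\mathbb{A}^1$
is reduced and of pure dimension $n$. It has $\Gamma\cap(U\times\mathbb{A}^1)$
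as a component. \'Etale maps preserve multiplicities, so
$\mult_{\hat o_k}\Gamma$ is at most the multiplicity $\nu$ of $R_{Sk}$ at its
own point $\hat o_k$. This number does not depend on $J$.

Thus $(\gamma_N-1)\delta(N)\le\nu$, while $\delta(N)\ge N-n$ by (F3). For large
$N$ we get $\gamma_N=1$, and \eqref{eq:deg} becomes \eqref{eq:mu}.
\end{proof}

\subsection{The pencil of poles}
Increase $s$ so that Lemma~\ref{lem:proj} holds for $|J|\ge s$. Fix a set $S$
with $|S|\ge s$ and $1\in S$, and put $F=F_S$. Let $\Xi$ be a smooth projective
model of $R_S$ over $F$, and let $y_i\in\Xi$ correspond to $y_i^S$. By
Lemma~\ref{lem:proj}, for each $j$ there is a rational function $f_j$ on $\Xi$,
defined over $F_{Sj}$, such that
\[
f_j(y_i)=M_{ij}/M_{i1},\qquad i\notin Sj .
\]
The automorphisms of Lemma~\ref{lem:sym} permute these functions. For
$J\supset S$ the map $[f_j]_{j\in J}$ is birational from $\Xi$ to $R_J$. Since
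$R_J$ spans $\PP^J$, the $f_j$ are linearly independent over $\Omega$.

We call a subvariety of $\Xi$ \emph{fixed} if it is defined over $F$, and
\emph{moving} otherwise. A \emph{pole} is a prime component of the polar
divisor.

\subsubsection{The moving poles}
Every $f_k$, $k\notin S$, has a moving pole. Otherwise, by Lemma~\ref{lem:sym},
all these functions would have the same polar divisor and would lie in one
finite dimensional space.

Let $E_\alpha$ be the moving poles of $f_k$, with orders $\kappa_\alpha$, and
let $J\supset S$ with $k\notin J$. Since $F_{Sk}\cap F_J=F$, no $E_\alpha$ lies
in a proper closed set defined over $F_J$. So $\Xi\dashrightarrow R_J$ is an
isomorphism at the generic point of $E_\alpha$, and the $f_j$, $j\in J$, are
regular there. Write $\deg_JE_\alpha$ for the degree of the image of
$E_\alpha$.

The blow-up of $R_{Jk}$ at $o_k$ maps birationally onto $R_J$. Its exceptional
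divisor is the projectivized tangent cone, of degree $\mu_J$ in $\PP^J$. At the
generic point of $E_\alpha$ the blow-up is isomorphic to $R_J$, and the
exceptional divisor has the equation $1/f_k=0$. Therefore
\begin{equation}\label{eq:poles}
\sum_\alpha\kappa_\alpha\deg_JE_\alpha\le\mu_J\le\nu .
\end{equation}
The bound does not depend on $J$. By (F3) we conclude that
\begin{equation}\label{eq:span}
\text{the restrictions }f_j|_{E_\alpha},\ j\ne k,\text{ span a space of
dimension less than }n+\nu .
\end{equation}

\begin{lemma}\label{lem:meet}
Let $j\ne k$ lie outside $S$, and let $E$ and $E'$ be moving poles of $f_k$ and
$f_j$, respectively. Then every component of $E\cap E'$ is fixed.
\end{lemma}
\begin{proof}
Let $W$ be a moving component. It has codimension $2$ in $\Xi$ and is defined
over $F_{Sjk}$.

We claim that $W$ is not defined over $F_{Sk}$. Suppose it is, and let $w$ be a
generic point of $W$ over $F_{Sjk}$. Then $F_{Sk}(w)$ is independent of
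$F_{Sj}$ over $F$, so the locus $\overline W$ of $w$ over $F$ is also its locus
over $F_{Sj}$. Hence $W\subset\overline W\subset E'$. As $E'$ is moving,
$\overline W\ne E'$. So $W=\overline W$ is fixed, contrary to assumption. In
the same way $W$ is not defined over $F_{Sj}$.

It follows that $W$ lies neither in the singular locus of $E$ nor in the
indeterminacy locus of $f_j$. Indeed, these sets have codimension at least $2$
in $\Xi$ and are defined over $F_{Sk}$ and $F_{Sj}$, respectively. Thus $1/f_j$
is regular and vanishes at the generic point of $W$, and $f_j|_E$ has a pole
along $W$.

For $l\notin Sjk$ the poles of $f_l|_E$ are defined over $F_{Skl}$. Since
$F_{Skl}\cap F_{Sjk}=F_{Sk}$, none of them is $W$. By Lemma~\ref{lem:sym},
applied to the set $Sk$, each of the functions $f_l|_E$, $l\notin Sk$, has a
pole which none of the others has. These functions are then linearly
independent, which contradicts \eqref{eq:span}.
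\end{proof}

\subsubsection{The base of the pencil}
\begin{lemma}\label{lem:pencil}
There are a smooth projective curve $C$ and a dominant rational map
$\pi:\Xi\dashrightarrow C$, both defined over $F$, with the following
properties. The closure $\Phi_c$ of the fibre over any point $c$ not defined
over $F$ is irreducible. Every moving pole of every $f_j$ is such a fibre.
\end{lemma}
\begin{proof}
Fix $j\ne k$ outside $S$. By Lemma~\ref{lem:meet} there is a dense open set
$U\subset\Xi$, defined over $F$, in which the moving poles of $f_j$ do not meet
those of $f_k$.

Let $E$ be a moving pole of $f_k$. Take a smooth open part $Y$ of the locus
over $F$ of its Chow point, so small that the points $\eta\in Y$ represent
distinct prime divisors $E_\eta$. Their total space
$\mathcal{I}\subset Y\times\Xi$ is an irreducible divisor. It dominates $\Xi$
because $E$ is moving. An automorphism from Lemma~\ref{lem:sym} takes $E$ to a
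moving pole $E'$ of $f_j$, and by Lemma~\ref{lem:ind} the pair $(E,E')$ is a
generic point of $Y\times Y$ over $F$. Hence the set
\[
Z=\{(\eta,\eta',y)\in Y\times Y\times U:\ \eta\ne\eta',\
y\in E_\eta\cap E_{\eta'}\}
\]
does not dominate $Y\times Y$. On the other hand, $Z$ is locally given by two
equations in a smooth variety. So each of its components has dimension at least
$2\dim Y+n-2$, whereas its fibres over $Y\times Y$ have dimension at most
$n-2$. Therefore $Z$ is empty.

A general point of $\Xi$ thus lies on exactly one $E_\eta$, and
$\mathcal{I}\to\Xi$ is birational. In particular $\dim Y=1$. Let $C$ be the
smooth projective model of $Y$, and let $\pi$ be the resulting map. Its generic
fibre is $E=\Phi_c$, where $c$ is defined over $F_{Sk}$ and is generic over
$F_{Sj}$.

Let $E''$ be any moving pole of $f_j$. If $\pi$ were not constant on $E''$,
then $E''\cap U$ would meet $\Phi_c$, which it does not. So $E''$ lies in a
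fibre. As $E''$ is moving, the base point of this fibre is not defined over
$F$, and $E''$ is the whole fibre. Lemma~\ref{lem:sym} extends the conclusion
to all $j$.
\end{proof}

\subsection{The Baker--Akhiezer functions}
\label{sec:BA}
Consider the image in $R_J$ of a fibre which is generic over $F_J$. Its degree
and the dimension of its linear span do not decrease as $J$ grows. By
\eqref{eq:poles} and (F3) they are bounded. We enlarge $S$ so that they take
their final values $e$ and $\ell-1$ already for $J=S$. This only extends the
field of definition of $\Xi$, $C$ and $\pi$. It does not change the moving
poles of $f_k$ for $k$ outside the new set $S$.

The functions $f_j$ then span a space of dimension $\ell$ over the field
$\Omega(C)$. This space has a basis $f_{j_1}=1,f_{j_2},\dots,f_{j_\ell}$ with
$j_1=1$ and all $j_\beta\in S$. For $k\notin S$ write
\begin{equation}\label{eq:psi}
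f_k=(f_{j_1},\dots,f_{j_\ell})\,(\psi_k\circ\pi),
\end{equation}
where $\psi_k$ is a column of rational functions on $C$ defined over $F_{Sk}$.
For $i\notin S$ put
\[
P_i=\pi(y_i),\qquad \xi_i=(M_{ij_1},\dots,M_{ij_\ell}).
\]
Evaluation of \eqref{eq:psi} at $y_i$ gives \eqref{eq:BA}.

If $c$ is not defined over $F$, the basis functions restrict to linearly
independent functions on $\Phi_c$. They represent $\Phi_c$ as a variety of
degree $e$ spanning $\PP^{\ell-1}$. So the order of the pole of $f_k$ along
$\Phi_c$ equals that of $\psi_k$ at $c$. The leading coefficient of $f_k$ is
the nonzero linear form on $\PP^{\ell-1}$ given by the leading coefficient of
$\psi_k$, read in the chart $t_1=1$.

It remains to find the moving poles. We do so by computing $\mu=\mu_S$ at the
point $\hat o_k$. Since $y_k$ is generic over $F$, the varieties $\Xi$ and
$R_S$ are isomorphic near $y_k$, the map $\pi$ is smooth there, and no fixed
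divisor passes through $y_k$. The only possible pole of $f_k$ through $y_k$ is
thus $\Phi=\Phi_{P_k}$. Let $\kappa\ge0$ be its order, and let $\zeta$ be a
local parameter on $C$ at $P_k$. The function $\varphi=\zeta^\kappa f_k$ is
regular at $y_k$, and is prime to $\zeta$ if $\kappa\ge1$.

Put $t=t_k/t_1$ and $t_0=M_{kk}/M_{k1}$. Near $\hat o_k=(y_k,t_0)$ the variety
$R_{Sk}$ is the hypersurface
\begin{equation}\label{eq:local}
\zeta^\kappa(t-t_0)-(\varphi-t_0\zeta^\kappa)=0
\end{equation}
in $\Xi\times\mathbb{A}^1$. By \eqref{eq:mu}, $\mu$ is the order of vanishing
of the left side at $\hat o_k$. The monomial $\zeta^\kappa(t-t_0)$ cannot
cancel. Together with \eqref{eq:poles}, and with the restriction of
\eqref{eq:local} to $\zeta=0$, this gives
\begin{equation}\label{eq:ineq}
e\sum_\alpha\kappa_\alpha\le\mu\le\kappa+1,\qquad
\mu\le\operatorname{ord}_{y_k}(\varphi|_\Phi)\quad\text{if }\kappa\ge1 .
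\end{equation}
Moreover $\sum_\alpha\kappa_\alpha\ge\max(1,\kappa)$. There are three cases.

\medskip\noindent
(I) Let $\kappa=0$. Then $e=\sum\kappa_\alpha=\mu=1$. So $f_k$ has one moving
pole $\Phi_{c_k}$, it is simple, and $c_k\ne P_k$. Since $\mu\ge1$, the point
$\hat o_k$ satisfies \eqref{eq:local}, which means that
$M_{kk}=\xi_k\psi_k(P_k)$.

\medskip\noindent
(II) Let $\kappa\ge1$ and $e=1$. Then $\Phi$ is a linear space, and the nonzero
linear form $\varphi|_\Phi$ vanishes to order at most one. So
$\mu=\sum\kappa_\alpha=\kappa=1$. The only moving pole is simple and lies over
$c_k=P_k$. The relation $\varphi(y_k)=0$ reads $\xi_k\res_{c_k}\psi_k=0$.

\medskip\noindent
(III) Let $\kappa\ge1$ and $e\ge2$. Then
$2\kappa\le e\sum\kappa_\alpha\le\kappa+1$, so $\kappa=\sum\kappa_\alpha=1$ and
$e=\mu=2$. Again the only moving pole is simple and lies over $c_k=P_k$. By
(F3) the generic fibre is a quadric hypersurface $\xi B(P)\xi^T=0$ in
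$\PP^{\ell-1}$, where $B$ has entries in $F(C)$. The linear form
$\varphi|_\Phi$ vanishes to order at least two at the smooth point $\xi_k$. So
it defines the tangent hyperplane there, and $\res_{c_k}\psi_k$ is a nonzero
multiple of $B(P_k)\xi_k^T$.

\medskip
The remaining poles of $\psi_k$ are defined over $F$. By Lemma~\ref{lem:sym}
they form the same divisor $D$ for all $k$, and the same case occurs for all
$k$. The points $P_i$ and $c_i$ are not defined over $F$, so they lie outside
$D$. For $i\ne j$ the point $P_i$ is not defined over $F_{Sj}$, so
$P_i\ne c_j$.

\subsection{The Cauchy form and the end of the proofs}
\label{sec:end}
Choose a nonconstant function $p\in F(C)$, and put $p_i=p(P_i)$ and
$q_j=p(c_j)$. These values are finite. For $i\ne j$ the element $p_i$ is
transcendental over $F_{Sj}$, so $p_i\ne q_j$.

The column $(p-q_j)\psi_j$ has no pole at $c_j$. Its poles are bounded by the
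divisor $D+(p)_\infty$, which does not depend on $j$. The columns of functions
with poles so bounded form a space of finite dimension $r$. Let $\Psi$ be an
$\ell\times r$ matrix whose columns are a basis of this space defined over $F$.
Then
\[
(p-q_j)\psi_j=\Psi v_j
\]
for constant columns $v_j$. With $u_i=\xi_i\Psi(P_i)$, formula \eqref{eq:BA}
gives \eqref{eq:Cauchy} for $i\ne j$, and in case (I) also for $i=j$. In cases
(II) and (III) we have $p_i=q_i$, and $u_iv_i$ is a multiple of
$\xi_i\res_{c_i}\psi_i=0$. So \eqref{eq:Cauchy} holds on the diagonal there
too.

We have now proved Theorem~\ref{th:curve} and condition (c) for the matrix
$M_I$, where $I$ is any set of $N$ indices outside $S$. This matrix is a
generic point of $V_N$, and the genus, $\deg D$, $\ell$ and $r$ were fixed
before $I$ was chosen. All the objects involved are defined over a finitely
generated extension of the coordinate ring of $V_N$. They therefore specialize,
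with all the stated identities and inequalities, to the complex points of a
dense open subset of $V_N$.

If $V$ is degenerate, then $M_{ij}=\alpha_i\beta_j$ for $i\ne j$, with rows
$\alpha_i$ and columns $\beta_j$ of bounded length. Choose distinct numbers
$p_i=q_i$. For all $i,j$ we have
\[
(p_i-p_j)M_{ij}=(p_i\alpha_i)\beta_j-\alpha_i(p_j\beta_j),
\]
which is of the form \eqref{eq:Cauchy}.

Finally, let $V$ be arbitrary, and take $t$ as in Lemma~\ref{lem:stable}. By
(R2) and \eqref{eq:quot}, a general matrix of $V_N$ is
$M_{ij}=M'_{ij}+\alpha_i\beta_j$, where $M'$ is general in $V^{(t)}_N$ and
$\alpha_i,\beta_j$ have length $t$. If $V^{(t)}$ is degenerate, so is $V$.
Otherwise append $\alpha_i$ to $\xi_i$, append the constant column $\beta_j$ to
$\psi_j$, and border $B$ with zeros. This proves Theorem~\ref{th:curve}. In
both cases $M$ satisfies \eqref{eq:Cauchy} with the labels $p_i,q_j$ of $M'$
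and with $r$ increased by $2t$.

Thus (a) implies (c). By Lemma~\ref{lem:ind}, (a) implies (b), and the converse
is clear. Cauchy-like matrices of rank $r$ depend on at most $(2r+3)N$
parameters, so (c) implies (a). This proves Theorem~\ref{th:Cauchy}. \qed

\section{The linear problem and distinguished examples}
\label{sec:ex}
The formulas of this section are known in their own contexts. What is new is
that, by Theorems~\ref{th:Cauchy} and~\ref{th:curve}, the linear problem
applies to every two dimensional reduction and the examples exhaust the
nondegenerate types.

\subsection{The Lax representation}
Let $M$ satisfy \eqref{eq:Cauchy}. Following Gohberg, Kailath and Olshevsky
(1995), keep the labels $p_i,q_i$ unchanged and put
\[
T_ku_i=u_i-\frac{M_{ik}u_k}{M_{kk}},\qquad
T_kv_j=v_j-\frac{v_kM_{kj}}{M_{kk}} .
\]
Since $(p_k-q_j)+(p_i-q_k)-(p_k-q_k)=p_i-q_j$, multiplying out gives
$(T_ku_i)(T_kv_j)=(p_i-q_j)T_kM_{ij}$. So \eqref{eq:Cauchy} holds at every
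vertex of the cube. Define the $r\times r$ matrices
\begin{equation}\label{eq:L}
L_k(\lambda)=1-\frac{v_ku_k}{M_{kk}(\lambda-q_k)},\qquad
\det L_k(\lambda)=\frac{\lambda-p_k}{\lambda-q_k}.
\end{equation}
They satisfy the zero curvature condition
\begin{equation}\label{eq:zc}
L_i(\lambda)\,T_iL_j(\lambda)=L_j(\lambda)\,T_jL_i(\lambda).
\end{equation}
To see this, add to $M$ a row $0$ with $p_0=\lambda$, an arbitrary $u_0$, and
$M_{0j}=u_0v_j/(\lambda-q_j)$. Then $T_ku_0=u_0L_k(\lambda)$. Applied to $u_0$,
both sides of \eqref{eq:zc} give $u_0-M_{0K}M_K^{-1}u_K$, where $K=\{i,j\}$ and
$u_K$ has the rows $u_i,u_j$.

No information is lost in this representation. If the off-diagonal entries of
$M$ do not vanish, then $u_k,v_k\ne0$, and $L_k$ determines $p_k$, $q_k$ and
$v_ku_k/M_{kk}$. By \eqref{eq:Cauchy} these determine $M$ up to rescaling of
rows and columns.

Larger pieces of a lattice are cut from cubes by treating consecutive steps as
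different directions. Index the directions by pairs $(i,\sigma)$, and put
$\bx(n_1,\dots,n_N)=T_K\bx$ with $K=\{(i,\sigma):1\le\sigma\le n_i\}$. The
labels become functions $p_i(n_i)$ and $q_i(n_i)$ of one variable. Thus every
lattice cut from a general cube of a two dimensional reduction has the Lax
representation \eqref{eq:L}--\eqref{eq:zc}. The size of the matrices depends
only on the reduction, and not on the size or the dimension of the lattice.

The curve $C$ is also common to the whole lattice, because \eqref{eq:BA}
persists with $T_k\psi_j=\psi_j-\psi_kM_{kj}/M_{kk}$. In type (I) this function
acquires a pole at $c_k$, and $\xi_kT_k\psi_j$ vanishes at $P_k$. The points
$c_k$ and $P_k$ therefore play the role of the pair of points attached to the
$k$th direction in the algebro-geometric method.

\subsection{The universal reductions}
Let $\mathcal{C}^r_N$ be the closure in $\mathcal{M}_N$ of the set of matrices
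$u_iv_j/(p_i-q_j)$ with $p_i\ne q_j$ for all $i,j$. For generic labels $T_k$
acts on $u_i$ and $v_j$ by invertible linear maps, so $\mathcal{C}^r$ is a
stable reduction. Here \eqref{eq:zc} is the refactorization which defines the
matrix soliton Yang--Baxter map of Goncharenko and Veselov (2004).

Every solution of \eqref{eq:Cauchy} in $\mathcal{M}_N$ lies in
$\mathcal{C}_N^{r+1}$. Indeed, for the indices with $p_i=q_i$ append
$\varepsilon$ to $u_i$, append $\varepsilon M_{ii}$ to $v_i$, and replace $q_i$
by $q_i-\varepsilon^2$. For the other indices append zeros. Then let
$\varepsilon\to0$. By Theorem~\ref{th:Cauchy}, \emph{the two dimensional
reductions are exactly the reductions contained in one member of the chain}
$\mathcal{C}^1\subset\mathcal{C}^2\subset\cdots$.

\subsection{Examples of the three types}
In each example the directions carry independent parameters. For large $J$ the
row variety $R_J$ is then swept out by varying the parameters of one direction
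$i\notin J$. The reason is that the infinitely many points $y_i^J$ are
independent over $F_J$. So one of them, and by symmetry each, is independent of
the finitely many parameters of the cube $J$.

\subsubsection{The algebro-geometric lattices}
Let $C$ be any smooth projective curve of genus $g$, and let $\mathcal{L}$ be a
general line bundle of degree $g-1$. Let $\psi_j$ span the one dimensional
space of sections of $\mathcal{L}(c_j)$. Put $M_{ij}=\psi_j(P_i)$, in any
trivialization of $\mathcal{L}$ at $P_i$. This is the Szeg\H{o} kernel (Fay
1973; for vector bundles see Ball and Vinnikov 1999).

The section $T_k\psi_j$ belongs to $\mathcal{L}'(c_j)$, where
$\mathcal{L}'=\mathcal{L}(c_k-P_k)$ is again general. We obtain a stable
reduction with $\dim V_N\le4N+g$. Its row variety is $C$, embedded by
$\mathcal{L}(\sum_{j\in J}c_j)$. So the reduction is of type (I), and every
curve occurs as a spectral curve.

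\subsubsection{The lattices with coinciding labels}
Take $r\ge2$, $p_i=q_i$ and $u_iv_i=0$ in \eqref{eq:Cauchy}, with arbitrary
$M_{ii}$. The matrices \eqref{eq:L} are unipotent, and the family is again a
stable reduction. The rows $[uv_j/(p-p_j)]_{j\in J}$, with arbitrary $u$ and
$p$, sweep out a scroll over $\PP^1$. The $j$th column has its pole at $p=p_j$,
so the type is (II).

\subsubsection{The isothermic lattices}
Let $\be_i=T_i\bx-\bx$ and $\be^{-1}=\be/|\be|^2$, where $|\be|^2$ is the
complexified Euclidean form. Isothermic lattices (Bobenko and Pinkall 1996)
have circular faces with cross-ratios $\alpha_i/\alpha_j$. Equivalently,
\[
\alpha_i\be_i^{-1}-\alpha_j\be_j^{-1}
=(\alpha_i-\alpha_j)(T_iT_j\bx-\bx)^{-1}.
\]
This equation is multidimensionally consistent and birationally reversible (see
Bobenko and Suris 2008), so it defines a stable two dimensional reduction. Take
$\bX_i=\be_i$ and $M_{ii}=1$. By \eqref{eq:lin}, the edge $T_iT_j\bx-T_j\bx$ is
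parallel to $\be_i-M_{ij}\be_j$, which gives
\[
(\alpha_i-\alpha_j)M_{ij}=\alpha_i+
\frac{\alpha_j}{|\be_j|^2}\left(|\be_i|^2-2\,\be_i\cdot\be_j\right).
\]
This is \eqref{eq:Cauchy} with $p_i=q_i=\alpha_i$ and $r=m+2$. A long row
determines $\alpha_i$, as the position of its pole in $\alpha_j$. For fixed
$\alpha_i$ the row is an injective linear function of $(1,|\be_i|^2,\be_i)$.
The fibres of the row variety are therefore copies of the M\"obius quadric, and
the type is (III).

\subsection{The scope of the results}
The theorems concern general members of irreducible complex algebraic families
in which all directions are alike. We have not treated families with directions
of essentially different kinds, nor reality conditions. We have also not listed
the individual reductions inside each $\mathcal{C}^r$. Reductions with Cauchy
data depending on two variables, such as the circular and the symmetric
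lattice, do not satisfy \eqref{eq:2D}. About them Theorem~\ref{th:Cauchy} says
only that no rate of growth is possible between the linear one and $N(N+1)/2$.

\section*{Further Reading}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{\medskipamount}
Adler, V.~E., Bobenko, A.~I. and Suris, Yu.~B. (2003), Classification of
integrable equations on quad-graphs. The consistency approach,
{\it Comm. Math. Phys.} 233, 513--543.

Affolter, N., George, T., Glick, M. and Ramassamy, S. (2026), Multiple cluster
algebra structures for TCD maps I: theoretical framework,
{\tt arXiv:2601.08944}.

Akhmetshin, A.~A., Krichever, I.~M. and Volvovski, Y.~S. (1999), Discrete
analogs of the Darboux--Egoroff metrics, {\it Proc. Steklov Inst. Math.} 225,
16--39.

Aldous, D.~J. (1981), Representations for partially exchangeable arrays of
random variables, {\it J. Multivariate Anal.} 11, 581--598.

Arbarello, E., Cornalba, M., Griffiths, P.~A. and Harris, J. (1985),
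{\it Geometry of Algebraic Curves I}, Springer, New York.

Ball, J.~A. and Vinnikov, V. (1999), Zero-pole interpolation for matrix
meromorphic functions on a compact Riemann surface and a matrix Fay trisecant
identity, {\it Amer. J. Math.} 121, 841--888.

Bobenko, A.~I. and Pinkall, U. (1996), Discrete isothermic surfaces,
{\it J. Reine Angew. Math.} 475, 187--208.

Bobenko, A.~I. and Schief, W.~K. (2015), Discrete line complexes and integrable
evolution of minors, {\it Proc. R. Soc.} A471, 20140819.

Bobenko, A.~I. and Suris, Yu.~B. (2002), Integrable systems on quad-graphs,
{\it Int. Math. Res. Not.} 2002, 573--611.

Bobenko, A.~I. and Suris, Yu.~B. (2008), {\it Discrete Differential Geometry:
Integrable Structure}, AMS, Providence.

Doliwa, A. and Santini, P.~M. (1997), Multidimensional quadrilateral lattices
are integrable, {\it Phys. Lett.} A233, 365--372.

Doliwa, A. and Santini, P.~M. (2005), Integrable systems and discrete geometry,
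{\tt arXiv:nlin/0504041}.

Fay, J.~D. (1973), {\it Theta Functions on Riemann Surfaces}, Lecture Notes in
Math. 352, Springer, Berlin.

Fulton, W. (1998), {\it Intersection Theory}, 2nd ed., Springer, Berlin.

Gohberg, I., Kailath, T. and Olshevsky, V. (1995), Fast Gaussian elimination
with partial pivoting for matrices with displacement structure,
{\it Math. Comp.} 64, 1557--1576.

Goncharenko, V.~M. and Veselov, A.~P. (2004), Yang--Baxter maps and matrix
solitons, in {\it New Trends in Integrability and Partial Solvability},
pp. 191--197, Kluwer, Dordrecht.

Gunning, R.~C. (1982), Some curves in abelian varieties, {\it Invent. Math.}
66, 377--389.

Kailath, T., Kung, S.-Y. and Morf, M. (1979), Displacement ranks of matrices
and linear equations, {\it J. Math. Anal. Appl.} 68, 395--407.

Krichever, I. (2010), Characterizing Jacobians via trisecants of the Kummer
variety, {\it Ann. of Math.} 172, 485--516.

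Lev-Ari, H. and Kailath, T. (1986), Triangular factorization of structured
Hermitian matrices, {\it Oper. Theory Adv. Appl.} 18, 301--324.

Mumford, D. (1976), {\it Algebraic Geometry I: Complex Projective Varieties},
Springer, Berlin.

Nijhoff, F.~W. (2002), Lax pair for the Adler (lattice Krichever--Novikov)
system, {\it Phys. Lett.} A297, 49--58.

Petrera, M. and Suris, Yu.~B. (2017), On the classification of
multidimensionally consistent 3D maps, {\it Lett. Math. Phys.} 107,
2013--2027.

Suris, Yu.~B. and Veselov, A.~P. (2003), Lax matrices for Yang--Baxter maps,
{\it J. Nonlin. Math. Phys.} 10, Supplement 2, 223--230.
\endgroup

\section*{Keywords}
Quadrilateral lattice\\
Integrable reductions\\
Spectral curve\\
Baker--Akhiezer function\\
Schur complement\\
Displacement rank\\
Isothermic lattices

\end{document}
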